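\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{model}{Model}
\newtheorem*{fk}{Faber--Krahn inequality}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vper}{V_{\mathrm{per}}}
\newcommand{\Hper}{H_{\mathrm{per}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

\begin{document}

\title[Sharp Lifshitz asymptotics for breather models]
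{Sharp Lifshitz asymptotics for Schr\"odinger operators with random breather potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behaviour of the integrated density of states $N$ of random breather operators at the spectral minimum $E_0$. The base set is merely measurable, the background is periodic, and no regularity is required of the law of the dilations. Up to a shift of the energy by $E^{1+\theta}$, the quantity $-\log N(E_0+E)$ is the value of an explicit variational problem. If $d\ge2$ and the single site potential vanishes with positive probability, we obtain the Lifshitz constant with a remainder of optimal order. Under a moment condition this is the surface order $E^{-(d-1)/2}$.\\[1em]
Nous d\'eterminons le comportement de la densit\'e d'\'etats int\'egr\'ee du mod\`ele de breather au bas du spectre. Son logarithme est d\'ecrit par un probl\`eme variationnel explicite. Si $d\ge2$ et si la loi des dilatations charge z\'ero, nous obtenons la constante de Lifchits avec un reste d'ordre optimal.
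\end{abstract}
\maketitle

\section{Model and results}

We identify the rate at which the integrated density of states (IDS) of a random breather operator vanishes at the bottom $E_0$ of the spectrum. For the model below, Schumacher and Veseli\'c \cite{SV17} obtained
\begin{equation}\label{eq:SV}
 N(E_0+E)\le CE^{d/2}\exp(-cE^{-d/2})
\end{equation}
for small $E>0$. We replace this inequality by matching upper and lower bounds. When \eqref{eq:SV} has the right order, we find the best constant in the exponent and, for $d\ge2$, estimate the next term. Earlier work is discussed after the statements.

\begin{model}
Let $\cD:=[-1/2,1/2]^d$ and call $\cD_j:=j+\cD$, $j\in\bZ^d$, the cells. Fix a measurable $A\subset\cD$ with $|A|>0$, a real $\bZ^d$-periodic $\Vper\in L^\infty(\bR^d)$, and i.\,i.\,d.\ random variables $\lambda_j\in[0,1]$ such that
\[
 p:=\Prob(\lambda_0=0)<1,\qquad \Prob(\lambda_0\le s)>0\quad\text{for all }s>0.
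\]
Put $\Hper:=-\Delta+\Vper$ and
\[
 H_\omega:=\Hper+W,\qquad W:=\sum_{j\in\bZ^d}\one_{\lambda_j(\omega)A}(\cdot-j).
\]
We write $E_0:=\inf\sigma(\Hper)$ and $N(E):=\E[\operatorname{Tr}\one_\cD\one_{(-\infty,E]}(H_\omega)]$.
\end{model}

Let $\Psi>0$ be the periodic ground state of $\Hper$ and $a:=\Psi^2$, normalized by $\int_\cD a=1$. The effective matrix $M>0$ is defined by
\begin{equation}\label{eq:M}
 \xi\cdot M\xi:=\min_{u\text{ periodic}}\int_\cD a\,|\xi+\nabla u|^2 .
\end{equation}
Let $B_r$ be the centered ball of radius $r$, let $\mu_d$ be the lowest Dirichlet eigenvalue of $-\Delta$ on $B_1$, and set
\[
 \kappa:=|B_1|\,\mu_d^{d/2}\sqrt{\det M}.
\]
The randomness enters through the couplings $X_j:=\int_{\cD_j}aW\in[0,1]$. With $X:=X_0$ we define, for $s,q\ge0$,
\[
 K(s):=-\log\E[e^{-sX}],\qquad I(q):=\sup_{s\ge0}\bigl(K(s)-sq\bigr),\qquad \nu:=-\log p .
\]
A bounded measurable $q\colon\bR^d\to[0,\infty)$ is called \emph{admissible} for $E$ if $\inf\sigma(-\nabla\cdot M\nabla+q)\le E$. Let
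\[
 \cJ(E):=\inf\Bigl\{\int_{\bR^d}I(q(x))\,dx\Bigm| q\text{ admissible for }E\Bigr\}.
\]
We will see that $cE^{-d/2}\le\cJ(E)<\infty$ for small $E>0$. Hence the first theorem contains \eqref{eq:SV}.

\begin{theorem}\label{thm:1}
Let $d\ge1$ and $\theta:=1/(30d)$. For all sufficiently small $E>0$,
\[
 \exp\bigl(-\cJ(E-E^{1+\theta})\bigr)\le N(E_0+E)\le\exp\bigl(-\cJ(E+E^{1+\theta})\bigr).
\]
\end{theorem}

\begin{cor}
Suppose that $\phi(s):=-\log\Prob(\lambda_0\le s)$ is slowly varying at $0$. Then, as $E\searrow0$,
\[
 \log N(E_0+E)=-(1+o(1))\,\kappa\,E^{-d/2}\phi(E^{1/d}).
\]
\end{cor}

For uniformly distributed $\lambda_0$ the leading term is $-\frac\kappa dE^{-d/2}|\log E|$. For $p>0$ it is $-\nu\kappa E^{-d/2}$. In that case the size of the next term is governed by
\[
 \Gamma(E):=\E\bigl[(X+E)^{-1/2};\,X>0\bigr].
\]

\begin{theorem}\label{thm:2}
Let $d\ge2$ and $p>0$. There are $c,C>0$ such that, for all sufficiently small $E>0$,
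\[
 \bigl(c\,\Gamma(E)-C\bigr)E^{-\frac{d-1}2}\le\log N(E_0+E)+\nu\kappa E^{-\frac d2}\le C\,\Gamma(E)E^{-\frac{d-1}2}.
\]
If $\Vper=0$, the left hand side can be replaced by $c\,\Gamma(E)E^{-(d-1)/2}$.
\end{theorem}

\begin{remark}
For $E\le1$ we have $\Gamma(E)\ge(1-p)/\sqrt2$, and $\sqrt E\,\Gamma(E)\to0$ by dominated convergence. Since $X$ is comparable to $\lambda_0^d$, the function $\Gamma$ is bounded exactly when $\E[\lambda_0^{-d/2};\lambda_0>0]<\infty$. Then
\[
 \log N(E_0+E)=-\nu\kappa E^{-d/2}+O\bigl(E^{-(d-1)/2}\bigr).
\]
If $\Gamma$ is unbounded or $\Vper=0$, the remainder is positive and Theorem~\ref{thm:2} gives its exact order. For instance, let $\lambda_0$ be uniform conditionally on $\lambda_0>0$. Then the order is $E^{-1/2}|\log E|$ for $d=2$ and $E^{-d/2+1/d}$ for $d\ge3$. We do not prove that the normalized remainder converges.

The proofs of both theorems use only that the restrictions of $W$ to the cells are i.\,i.\,d.\ with values in $[0,1]$, and that $X$ is non-constant with essential infimum $0$. They therefore also cover alloy type potentials of this form, with $p:=\Prob(X=0)$.
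\end{remark}

\begin{remark}
We compare the theorems with the closest earlier results. Lifshitz tails for breather models were studied in \cite{KV,SV17,SV21}. The last of these papers allows more general single site potentials than ours and obtains the exponent $d/2$ under a hypothesis on the law, but not the constant.

The Lifshitz constant for Poisson potentials goes back to the work of Donsker and Varadhan \cite{DV}. For alloy type potentials without background, Kaleta and Pietruska-Pa\l uba \cite{KP} computed $\lim E^{d/2}\log N(E)$, which is $-\infty$ if $p=0$. On the lattice, Biskup and K\"onig \cite{BK} found the leading term under a scaling assumption on $K$, and $\cJ$ is modelled on their variational problem; see also \cite{Me}. Theorem~\ref{thm:1} needs no scaling assumption, allows a periodic background, and is quantitative.

Finer results concern the related problem of survival among obstacles. There Lubensky \cite{Lu} predicted a correction of surface order on non-rigorous grounds, and Sznitman's enlargement of obstacles \cite{Sz} gives remainders with some gain of a power. Ding, Fukushima, Sun and Xu \cite{DFSX} showed that the boundary of the range of a walk conditioned to avoid hard Bernoulli obstacles has surface order up to a power of a logarithm; see also \cite{BC}. We know of no earlier upper bound on $N$ with a remainder of surface order, even for the Bernoulli alloy model with $\Vper=0$.

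Several ingredients are borrowed. Coarse graining into blocks with atypically small potential is the theme of \cite{Sz}. The Faber--Krahn inequality is applied to level sets in \cite{Me,BC}. Adaptive dyadic partitions were used for entropy bounds by Birman and Solomyak \cite{BS}. The main new step shows that the ground state itself, up to bounded factors, can be encoded with a number of bits of surface order, plus a small fraction of its excess volume.
\end{remark}

\section{Proofs}

\subsection{Tools}
Constants $c,C>0$ depend only on the model and may change from line to line, and $E>0$ is small. A \emph{block} of side $\ell$ is a cube $Q$ made of $\ell^d$ cells, and $\bar X_Q:=\ell^{-d}\int_QaW$. We write $\|\cdot\|$ for the $L^2$-norm and
\[
 \|f\|_a^2:=\int af^2,\qquad \cE(f):=\int a|\nabla f|^2,\qquad \cE_M(f):=\int\nabla f\cdot M\nabla f .
\]
The function $a$ is $C^1$ and bounded away from zero. The quadratic form of $H_\omega-E_0$ at $\Psi f$ equals $\cE(f)+\int aWf^2$.

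The minimizer in \eqref{eq:M} is $\xi\cdot\chi$ for a periodic $C^1$ vector field $\chi$. For $k\in[-\pi,\pi]^d$, the lowest Floquet eigenvalue $b(k)$ of $\Hper-E_0$ satisfies, see \cite{KS} and \cite[Chapter~4]{BLP},
\begin{equation}\label{eq:band}
 b(k)\ge c|k|^2,\qquad b(k)=k\cdot Mk+O(|k|^4).
\end{equation}
On the ellipsoid $\cB_r:=M^{1/2}B_r$ the lowest Dirichlet eigenvalue of $\cE_M$ is $\mu_dr^{-2}$. A linear change of variables puts the classical isoperimetric bound in the following form.

\begin{fk}
If $G\in H^1(\bR^d)$ vanishes outside a set of measure $v\in(0,\infty)$, then $\cE_M(G)\ge(\kappa/v)^{2/d}\|G\|^2$.
\end{fk}

The function $K$ increases from $0$ to $\nu$, and $K'$ decreases from $\E X$ to $0$. So $I$ is convex, non-increasing, finite on $(0,\infty)$, positive exactly on $[0,\E X)$, and $I(0+)=\nu$. Chernoff's bound reads
\begin{equation}\label{eq:chernoff}
 \Prob(\bar X_Q\le q)\le e^{-|Q|I(q)}.
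\end{equation}
Let $\Lambda_L$ be a block of side $L\ge2$ and $E_1^L$ the lowest Dirichlet eigenvalue of $H_\omega-E_0$ on it.

\begin{lemma}\label{lem:box}
For $0<E\le1$,
\[
 L^{-d}\,\Prob(E_1^L\le E)\le N(E_0+E)\le C\,\Prob(E_1^L\le E+CL^{-2}).
\]
\end{lemma}
\begin{proof}
At its points of continuity, $N$ is the supremum and the limit over $L$ of $L^{-d}$ times the expected Dirichlet counting function of $\Lambda_L$, see \cite[Section~2.1]{SV21}. With right continuity this gives the first inequality.

For the second, take a partition of unity $\sum_i\zeta_i^2=1$ with $\sum_i|\nabla\zeta_i|^2\le CL^{-2}$, subordinate to the translates of $\Lambda_L$ by $\lfloor L/2\rfloor\bZ^d$. By the IMS formula and the min-max principle, the counting function of $\Lambda_{L'}$ at $E$ is at most the sum of the counting functions at $E+CL^{-2}$ of $C(L'/L)^d$ such translates. By Weyl's bound each summand has expectation at most $CL^d\Prob(E_1^L\le E+CL^{-2})$. Let $L'\to\infty$, with $E$ replaced by a point of continuity in $(E,E+L^{-2})$.
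\end{proof}

The next two lemmas pass between $\cE$ and $\cE_M$. It matters that the first loses nothing in the energy.

\begin{lemma}\label{lem:av}
There is a compactly supported $\rho\ge0$ with $\sum_j\rho(\cdot-j)=1$ and the following property. For $0\le f\in H^1(\bR^d)$ put $f_j:=\int_{\cD_j}af$ and $F:=\sum_jf_j\rho(\cdot-j)$. Then
\[
 \int F=\int af,\qquad \cE_M(F)\le\cE(f),\qquad \|F\|\ge\|f\|_a-C\cE(f)^{1/2}.
\]
If $q$ is constant on cells and $0\le q\le\eta$, then
\[
 \Bigl(\int qF^2\Bigr)^{1/2}\le\Bigl(\int qaf^2\Bigr)^{1/2}+C\bigl(\eta\,\cE(f)\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\rho$ be the convolution of $\prod_i(1-|x_i|)_+$ with $n$ copies of the measure $(\frac14\delta_{-1}+\frac12\delta_0+\frac14\delta_1)^{\otimes d}$. Its translates sum to one, $\int\rho=1$, and
\[
 \hat\rho(\xi)=\prod_i\Bigl(\frac{\sin(\xi_i/2)}{\xi_i/2}\Bigr)^2\cos^{2n}(\xi_i/2).
\]
Let $k\in[-\pi,\pi]^d$. In the following sum, the terms with $\xi\ne k$ add up to at most $C|k|^4\prod_i\cos^{4n}(k_i/2)$. With \eqref{eq:band} we get
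\[
 \sum_{\xi\in k+2\pi\bZ^d}(\xi\cdot M\xi)\,|\hat\rho(\xi)|^2\le b(k)(1+C|k|^2)e^{-n|k|^2/2},
\]
where $C$ does not depend on $n$. Fix $n\ge2C$, so that the right hand side is at most $b(k)$.

Let $f^k(y):=\sum_jf(y+j)e^{-ik\cdot j}$ be the Floquet transform and $g(k):=\int_\cD af^k=\sum_jf_je^{-ik\cdot j}$. Then $\hat F=g\hat\rho$ and $|g(k)|^2\le\int_\cD a|f^k|^2$. Integrating over $k\in[-\pi,\pi]^d$, we find
\[
 \cE_M(F)\le\int b(k)|g(k)|^2\frac{dk}{(2\pi)^d}\le\int\!\!\int_\cD a|\nabla f^k|^2\,dy\,\frac{dk}{(2\pi)^d}=\cE(f).
\]
Finally let $\bar f:=\sum_jf_j\one_{\cD_j}$. Poincar\'e's inequality gives $\|F-\bar f\|^2+\|f-\bar f\|_a^2\le C\cE(f)$. Moreover $\|\bar f\|=\|\bar f\|_a$ and $f_j^2\le\int_{\cD_j}af^2$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:trial}
Let $0\le F\in H^1(\bR^d)$ have compact support and let $\ell\ge1$. Let $G$ be the convolution of $F$ with a standard mollifier of radius $\ell$, and $f:=G+\chi\cdot\nabla G$. Let $f^\sharp$ take the value $f_j^\sharp:=\sup_{\cD_j}|f|$ on $\cD_j$. Then
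\begin{gather*}
 \cE(f)\le\cE_M(F)+C\int\bigl(|\nabla G|+|\nabla^2G|\bigr)|\nabla^2G|,\\
 \|f\|_a^2\ge\|F\|^2-C\ell\|F\|\|\nabla F\|,\\
 \|f^\sharp-F\|\le C\ell\|\nabla F\|,\qquad \|f^\sharp\|_\infty\le C\ell^{-d/2}\|F\|.
\end{gather*}
\end{lemma}
\begin{proof}
If $u$ is bounded and periodic with mean zero, Poincar\'e's inequality on each cell gives $|\int ug|\le C\|u\|_\infty\int|\nabla g|$. Up to the stated error, $\cE(f)$ equals $\int\nabla G\cdot\tilde M(x)\nabla G$ with a bounded periodic matrix $\tilde M$, whose mean is $M$ by \eqref{eq:M}. Apply the estimate with $u=\tilde M_{il}-M_{il}$ and $g=\partial_iG\,\partial_lG$. As $\cE_M(G)\le\cE_M(F)$, the first claim follows.

The second follows from the choice $u=a-1$, $g=F^2$, together with $\|f-F\|\le C\ell\|\nabla F\|$. For the third, note that $|f^\sharp-G|\le C\sup_{\cD_j}|\nabla G|$ on $\cD_j$, and $|\nabla G(x)|^2\le C\ell^{-d}\int_{x+B_\ell}|\nabla F|^2$. The last claim is the Cauchy--Schwarz inequality.
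\end{proof}

\begin{lemma}\label{lem:cut}
Let $0<\delta\le1/4$ and $\eta:=E\delta^{-3}$. Let $q\ge0$ be bounded with $V:=|\{q<\eta\}|<\infty$. Let $F\ge0$ satisfy $\|F\|=1$ and $\cE_M(F)+\int qF^2\le\hat E\le2E$. Then $V>0$, and $h:=\delta V^{-1/2}$ and $F_1:=(F-h)_+$ satisfy
\[
 \|F_1\|\ge1-2\delta,\quad |\{F>h,\ q\ge\eta\}|\le2\delta V,\quad V\ge(1-C\delta)\kappa\hat E^{-d/2}.
\]
\end{lemma}
\begin{proof}
We have $\int_{\{q\ge\eta\}}F^2\le2\delta^3$. This gives $V>0$ and, by Chebyshev's inequality, the second claim. Since $F\le F_1+h$, it also gives $\|F_1\|\ge\|F\|_{L^2(\{q<\eta\})}-h\sqrt V\ge1-2\delta$. The Faber--Krahn inequality for $F_1$ yields the last claim.
\end{proof}

For fixed small $\delta$ and small $E$ we deduce
\begin{equation}\label{eq:Jbounds}
 (1-C\delta)\kappa E^{-d/2}I(E\delta^{-3})\le\cJ(E)\le\kappa\bigl((1-\delta)E\bigr)^{-d/2}I(\delta E).
\end{equation}
The lower bound is Lemma~\ref{lem:cut} combined with $\int I(q)\ge I(\eta)V$. For the upper bound take $q=\delta E$ on the ellipsoid with eigenvalue $(1-\delta)E$, and $q=1$ elsewhere. In particular $cE^{-d/2}\le\cJ(E)<\infty$.

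If $q$ is admissible for $E$ and $r\ge1$, then $r^2q(r\,\cdot)$ is admissible for $r^2E$. Hence
\begin{equation}\label{eq:scale}
 E\mapsto E^{d/2}\cJ(E)\quad\text{is non-increasing.}
\end{equation}

\subsection{The variational formula}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $\delta:=E^{1/(25d)}$ and $\eta:=E\delta^{-3}$, so that $I(\eta)\ge c$. We show
\begin{align}
 \log N(E_0+E)&\le-(1-C\delta)\cJ\bigl((1+C\delta)E\bigr),\label{eq:U}\\
 \log N\bigl(E_0+(1+C\delta)E\bigr)&\ge-(1+C\delta)\cJ(E).\label{eq:L}
\end{align}
By \eqref{eq:scale} the prefactors can be absorbed into the argument of $\cJ$. Since $\delta=o(E^\theta)$, the theorem follows.

\step{Upper bound}
Let $\ell:=\lceil\delta^{-2}\rceil$. For a block $Q$ of side $\ell$ and $f\in H^1(Q)$ we claim
\begin{equation}\label{eq:block}
 \int_QaWf^2\ge(1-\delta)\min(\bar X_Q,\eta)\int_Qaf^2-\delta\int_Qa|\nabla f|^2 .
\end{equation}
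Multiplying $W$ by a number at most one, we may assume $\bar X_Q\le\eta$. Write $f=f_Q+g$ with $f_Q$ constant and $\int_Qag=0$. From $f^2\ge(1-\delta)f_Q^2-\delta^{-1}g^2$ we get
\[
 \int_QaWf^2\ge(1-\delta)\bar X_Q\int_Qaf^2-\eta\int_Qag^2-\delta^{-1}\int_QaWg^2 .
\]
As $0\le W\le1$, we have $\|W\|_{L^d(Q)}\le C\eta^{1/d}\ell$. The Sobolev--Poincar\'e inequality gives $\|g\|^2_{L^{2d/(d-1)}(Q)}\le C\ell\int_Q|\nabla f|^2$. So the two error terms are at most $C\delta^{-1}\eta^{1/d}\ell^2\int_Qa|\nabla f|^2$. This proves \eqref{eq:block}, because $\delta^{-2}\eta^{1/d}\ell^2\to0$.

Choose a multiple $L$ of $\ell$ in $[E^{-1},2E^{-1}]$ and tile $\Lambda_L$ by blocks of side $\ell$. Let $\bar q:=\min(\bar X_Q,\eta)$ on these blocks and $\bar q:=\eta$ outside $\Lambda_L$. Put
\[
 Y_Q:=\ell^dI(\bar X_Q)\one_{\{\bar X_Q<\eta\}}.
\]
Suppose that $E_1^L\le E+CL^{-2}$. Apply \eqref{eq:block} and Lemma~\ref{lem:av} to the Dirichlet ground state, and normalize. We obtain $F\ge0$ with $\|F\|=1$ and $\cE_M(F)+\int\bar qF^2\le(1+C\delta)E$.

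Take $V$, $h$, $F_1$ from Lemma~\ref{lem:cut} for $\bar q$. Let $q:=\bar q$ on $\{\bar q<\eta\}\cup\{F>h\}$ and $q:=1$ elsewhere. The trial function $F_1$ shows that $q$ is admissible for $(1+C\delta)E$. Since $I(\eta)V\le\sum_QY_Q$, it follows that
\[
 \cJ\bigl((1+C\delta)E\bigr)\le\sum_QY_Q+2\delta VI(\eta)\le(1+2\delta)\sum_QY_Q .
\]
The $Y_Q$ are independent. Each is zero or at least $c\ell^d$, and $\Prob(Y_Q\ge y)\le e^{-y}$ by \eqref{eq:chernoff} and the monotonicity of $I$. Hence
\[
 \E\,e^{(1-\delta)Y_Q}\le1+\int_{c\ell^d}^\infty e^{-\delta y}\,dy\le1+\delta^{-1}e^{-c/\delta}.
\]
The product of these bounds over at most $L^d$ blocks is less than $2$. Markov's inequality, Lemma~\ref{lem:box} and $\cJ(E)\ge cE^{-d/2}$ give \eqref{eq:U}.

\step{Lower bound}
Choose $q$ admissible for $E$ with $\int I(q)\le(1+\delta)\cJ(E)$. Choose $F\ge0$ with $\|F\|=1$ and $\cE_M(F)+\int qF^2\le(1+\delta)E$. We may assume $q\le\E X$. The sets $\{\E X-q>s\}$, $s>0$, have finite measure. So we can replace $F$ and $\E X-q$ by their symmetric decreasing rearrangements in the variable $M^{-1/2}x$. This preserves $\|F\|$ and $\int I(q)$ and does not increase the energy \cite[Theorem~3.4, Lemma~7.17]{LL}.

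With $V$, $h$, $F_1$ from Lemma~\ref{lem:cut}, the set $\{q<\eta\}\cup\{F>h\}$ is now an ellipsoid $\cB_r$ with $V\le|\cB_r|\le(1+2\delta)V$ and $r\ge cE^{-1/2}$. Also $V\le C\int I(q)$.

Apply Lemma~\ref{lem:trial} to $F_1$, now with $\ell:=\delta^{-8}$. Note that $\ell\sqrt\eta\le\delta$ and $\|\nabla^2G\|\le C\sqrt E/\ell$. Thus
\begin{equation}\label{eq:f}
 \cE(f)\le\cE_M(F_1)+C\delta E,\qquad\|f\|_a^2\ge1-C\delta .
\end{equation}
The union $U$ of the cells within distance $\ell$ of $\cB_r$ contains the support of $f$, and $|U|\le(1+C\delta)V$. For $\cD_j\subset U$ let
\[
 q_j:=\delta E+\int_{\cD_j}\min(q,\eta)\in(0,2\eta].
\]
By Jensen's inequality and Lemma~\ref{lem:trial},
\begin{align}
 \sum_jI(q_j)&\le\int I(q)+I(\eta)(|U|-V)\le(1+C\delta)\int I(q),\label{eq:cost}\\
 \sum_jq_j(f_j^\sharp)^2&\le\int qF_1^2+C\delta E.\label{eq:pot}
\end{align}

We now change the measure on each cell of $U$, and write $\Ent$ for the entropy relative to $\Prob$. Choose $s$ with $K'(s)=q_j$. The density $e^{K(s)-sX_j}$ gives $X_j$ the mean $q_j$ and has entropy $I(q_j)$. It gives the event $\{X_j>q_j\delta^{-2}\}$ a probability $u\le\delta^2$. Let $\bQ_j$ be this measure conditioned on $\{X_j\le q_j\delta^{-2}\}$. Splitting the entropy according to the two events shows
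\[
 I(q_j)\ge(1-u)\Ent(\bQ_j)+u\log u+(1-u)\log(1-u).
\]
Hence $\Ent(\bQ_j)\le(1+C\delta)I(q_j)+C\delta$. By \eqref{eq:cost}, the product measure $\bQ$ has $\Ent(\bQ)\le(1+C\delta)\cJ(E)$.

Under $\bQ$ the variable $X_j$ has mean at most $q_j$ and variance at most $2\eta\delta^{-2}q_j$. So $\sum_jX_j(f_j^\sharp)^2$ has variance at most $C\ell^{-d}\eta\delta^{-2}E\le C\delta^3E^2$. By \eqref{eq:pot}, the event
\[
 \cA:=\Bigl\{\sum_jX_j(f_j^\sharp)^2\le\int qF_1^2+C\delta E\Bigr\}
\]
has $\bQ(\cA)\ge1-C\delta$. The entropy inequality gives
\[
 -\log\Prob(\cA)\le\frac{\Ent(\bQ)+\log2}{\bQ(\cA)}\le(1+C\delta)\cJ(E).
\]
Take a block $\Lambda_L\supset U$ with $L^d\le CV$. On $\cA$ we have $E_1^L\le(1+C\delta)E$, by \eqref{eq:f}. Since $\log L^d\le\delta V\le C\delta\cJ(E)$, Lemma~\ref{lem:box} yields \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem~\ref{thm:1} and \eqref{eq:Jbounds} it suffices to show $I(\alpha E)\sim\phi(E^{1/d})$ for each fixed $\alpha>0$. If $p>0$, both sides tend to $\nu$.

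Let $p=0$ and $\phi_X(q):=-\log\Prob(X\le q)$. Since $X$ is comparable to $\lambda_0^d$, we have $\phi_X(\alpha E)\sim\phi(E^{1/d})\to\infty$. By \eqref{eq:chernoff}, $I\le\phi_X$. For $\varepsilon\in(0,1)$ and $s:=\varepsilon\phi_X(q/\varepsilon)/q$ we have $\E e^{-sX}\le2e^{-\phi_X(q/\varepsilon)}$. Thus $I(q)\ge(1-\varepsilon)\phi_X(q/\varepsilon)-\log2$, and the claim follows.
\end{proof}

\subsection{The second order term}
From now on $d\ge2$ and $p>0$. We abbreviate
\[
 R:=E^{-1/2},\qquad S:=R^{d-1},\qquad\Gamma:=\Gamma(E)\ge c.
\]

\begin{proof}[Proof of Theorem~\ref{thm:2}, upper bound]
We show for all $L\le E^{-2}$ that
\begin{equation}\label{eq:goal}
 \Prob(E_1^L\le E)\le2\exp(-\nu\kappa R^d+C\Gamma S).
\end{equation}
This suffices by Lemma~\ref{lem:box}: take $L=\lceil1/E\rceil$ and use \eqref{eq:goal} at the energy $E+CE^2$.

Redefine $W$ to be $1$ outside $\Lambda_L$, so that $X_j=1$ there. We still have $\E e^{-sX_j}\le e^{-K(s)}$ and \eqref{eq:chernoff}. Suppose that $E_1^L\le E$. The modified operator on $\bR^d$ has its essential spectrum in $[E_0+1,\infty)$. So it has a continuous ground state $\Psi f>0$, where
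\begin{equation}\label{eq:eq}
 -\nabla\cdot a\nabla f+aWf=\hat Eaf,\qquad0\le\hat E\le E .
\end{equation}
We normalize it by
\[
 \|f\|_a^2=t:=\tfrac d2\,\nu\kappa R^{d+2}.
\]
For a block $Q$ let $Q^*$ be the concentric block with three times the side. Harnack's inequality, and the local maximum principle for $-\nabla\cdot a\nabla f\le Eaf$ \cite[Theorems~8.20 and~8.17]{GT}, give constants $C_1,C_2\ge1$ with
\begin{equation}\label{eq:harnack}
 \sup_{\cD_j}f\le C_1\inf_{\cD_j}f,\qquad\sup_Qf^2\le\frac{C_2}{|Q|}\int_{Q^*}f^2
\end{equation}
for all cells and all blocks of side at most $R$.

\step{Step 1: Decay and flux}
Tile $\bR^d$ by blocks of side $\ell:=\lfloor\varepsilon R\rfloor$ and call $Q$ \emph{light} if $\bar X_Q\le\E X/2$. For $u\in H^1(Q)$ write $u=u_Q+g$ as in the proof of \eqref{eq:block}. Then $\bar X_Q|Q|u_Q^2\le2\int_QaWu^2+2\int_Qag^2$. By Poincar\'e's inequality we can therefore fix $\varepsilon>0$ such that every block which is not light satisfies
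\begin{equation}\label{eq:heavy}
 \int_Qa\bigl(|\nabla u|^2+Wu^2\bigr)\ge3E\int_Qau^2 .
\end{equation}
Light blocks meet $\Lambda_L$. By \eqref{eq:chernoff}, the probability that there are at least $n_0$ of them is at most
\[
 (L+2)^{dn_0}\exp\bigl(-n_0\ell^dI(\E X/2)\bigr)\le e^{-\nu\kappa R^d}
\]
for a suitable constant $n_0$. We assume from now on that there are fewer. Their union $O$ is non-empty by \eqref{eq:heavy}.

We use Agmon's method. For $\zeta:=\exp\min(\dist(\cdot,O)/R,\,n)$, equation \eqref{eq:eq} gives
\[
 \cE(\zeta f)+\int aW\zeta^2f^2=\hat E\|\zeta f\|_a^2+\int af^2|\nabla\zeta|^2\le2E\|\zeta f\|_a^2 .
\]
By \eqref{eq:heavy} the left hand side is at least $3E(\|\zeta f\|_a^2-t)$. So $\|\zeta f\|_a^2\le3t$. Let $n\to\infty$. The Cauchy--Schwarz inequality and \eqref{eq:harnack} yield
\begin{equation}\label{eq:decay}
 \int af\le CR^{d+1},\qquad f(x)\le CR^{(d+2)/2}e^{-\dist(x,O)/R}.
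\end{equation}
Testing \eqref{eq:eq} with $\Phi(f)$, where $\Phi\colon[0,\infty)\to[0,1]$ is Lipschitz and non-decreasing with $\Phi(0)=0$, we obtain
\begin{equation}\label{eq:flux}
 \int a\,\Phi'(f)|\nabla f|^2+\int aWf\,\Phi(f)\le E\int af\le CS .
\end{equation}

\step{Step 2: Level sets}
Put $v(h):=|\{f>h\}|$ and
\[
 v_*:=\kappa R^d+\nu^{-1}\bigl(tE-\cE(f)\bigr).
\]
By \eqref{eq:eq},
\begin{equation}\label{eq:potential}
 0\le\int aWf^2\le\nu(v_*-\kappa R^d).
\end{equation}
We claim that there is $C_3\ge1$ with
\begin{equation}\label{eq:level}
 v(h)\ge v_*-C_3S\min(1+h,R)\qquad(h>0).
\end{equation}
The function $F$ of Lemma~\ref{lem:av} satisfies $F\le C'f$, by \eqref{eq:harnack}. So $G:=(F-C'h)_+$ vanishes outside $\{f>h\}$, and $\cE_M(G)\le\cE(f)\le tE$. By Lemma~\ref{lem:av} and \eqref{eq:decay},
\[
 \|G\|^2\ge\|F\|^2-2C'h\int F\ge\tau t,\qquad\tau:=1-C(1+h)/R .
\]
If $\tau>0$, the Faber--Krahn inequality gives
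\[
 \nu v(h)+\cE(f)\ge\tau\min_{y>0}\bigl(\nu y+t(\kappa/y)^{2/d}\bigr)=\tau(\nu\kappa R^d+tE),
\]
since our choice of $t$ puts the minimum at $y=\kappa R^d$. For $\tau\le0$ the same bound is trivial. As $tE$ and $v_*$ are at most $CR^d$, this proves \eqref{eq:level}.

For $0<h\le1$ define the excess volume $D(h):=v(h)-v_*+3C_3S$. By \eqref{eq:level} and \eqref{eq:decay}, $S\le D(h)\le CR^{d+1}/h$. Choose $h_0\in(0,1]$ at which $h^2D(h)$ is at least half its supremum, and put $D:=D(h_0)$. Comparison with $h=1$ gives $h_0^2D\ge S/2$, hence
\begin{equation}\label{eq:h0}
 h_0\ge cR^{-2},\qquad S/h_0\le\sqrt{2SD}.
\end{equation}
Comparison with $h=\alpha h_0$, together with \eqref{eq:level}, gives for $0<\alpha\le1\le T$
\begin{equation}\label{eq:layer}
 |\{\alpha h_0<f\le Th_0\}|\le D(\alpha h_0)+C_3S(1+T)\le C\alpha^{-2}TD .
\end{equation}

\step{Step 3: A dyadic approximation}
Fix a nested system of dyadic blocks, of sides $2^m$ with $m\ge0$, and let $C_0:=16C_1^2$. We call a dyadic block $Q$
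\begin{itemize}
\item \emph{void} if $\sup_Qf\le h_0$,
\item \emph{flat} if it is not void and $\sup_Qf\le C_0\inf_Qf$,
\item \emph{rough} otherwise.
\end{itemize}
Cells are never rough. The \emph{roots} are the non-void dyadic blocks with side in $(R/2,R]$. By \eqref{eq:decay} and \eqref{eq:h0} they lie within distance $CR\log R$ of $O$, so there are at most $C(\log R)^d$ of them. Starting from the roots, split every rough block into its $2^d$ children until none is left. Let $U$ be the union of the flat leaves of this forest. Then $\{f>h_0\}\subset U\subset\{f\ge h_0/C_0\}$.

For a flat leaf $Q$ put $k_Q:=\max(0,\lfloor\log_2\inf_Qf\rfloor)$. Let $s_j:=4^{k_Q}$ for $\cD_j\subset Q$, and $s_j:=0$ for cells not in $U$. Then $s_j\le1+f^2$ on $\cD_j$. Using \eqref{eq:flux} with $\Phi(y)=\min(C_0y/h_0,1)$, and then \eqref{eq:potential}, we get
\[
 \sum_js_jX_j\le\int aWf^2+\int_UaW\le\nu(v_*-\kappa R^d)+CS/h_0 .
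\]
For $\sigma\ge1$, each point with $f>2C_0\sqrt\sigma$ lies in a cell with $s_j>\sigma$. So \eqref{eq:level} yields
\begin{align*}
 \sum_jK(s_j)&=K(1)|U|+\int_1^\infty\#\{j\mid s_j>\sigma\}\,K'(\sigma)\,d\sigma\\
 &\ge\nu v_*+K(1)\bigl(v(h_0)-v_*\bigr)-CS\int_1^\infty\min(\sqrt\sigma,R)K'(\sigma)\,d\sigma .
\end{align*}
We have $K'(\sigma)\le p^{-1}\E[Xe^{-\sigma X}]$. By Jensen's inequality for the exponential law, the last integral is at most
\[
 p^{-1}\E\bigl[\min(X^{-1/2},R);X>0\bigr]\le C\Gamma .
\]
Altogether
\begin{equation}\label{eq:gain}
 \sum_j\bigl(K(s_j)-s_jX_j\bigr)\ge\nu\kappa R^d+K(1)D-CS/h_0-C\Gamma S .
\end{equation}

\step{Step 4: Encoding the forest}
We describe $(s_j)$ by a binary word. First write the number of roots in unary. Then write their positions, each with a fixed number $O(\log R)$ of bits; this is possible since all roots lie in a deterministic cube of side $CE^{-2}$. Finally traverse the forest depth first, recording the type of each block in two bits and, for flat blocks, $k_Q$ in unary. This code is prefix-free and depends only on $E$ and $L$.

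For rough $Q$ let $T_Q:=h_0^{-1}\sup_{Q^*}f>1$. A flat child $Q'$ of $Q$ has $k_{Q'}\le\log_2T_Q$, and a flat root has $k_Q\le C\log R$. So the length $w$ of the word satisfies
\begin{equation}\label{eq:length}
 w\le C(\log R)^{d+1}+C\sum_{m\ge1}\ \sum_{Q\in\mathcal R_m}(1+\log T_Q),
\end{equation}
where $\mathcal R_m$ is the set of rough blocks of side $2^m$ in the forest. We estimate the inner sum in two ways.

Let $g:=\max(C_0f/h_0,1)^{1/4}$. Applying \eqref{eq:flux} with $\Phi(y)=1-\max(C_0y/h_0,1)^{-1/2}$ gives $\int|\nabla g|^2\le CS/h_0$. Let $Q\in\mathcal R_m$. By \eqref{eq:harnack}, $g\ge2(C_1T_Q)^{1/4}$ on a cell where $f$ attains its maximum over $Q^*$. Since $Q$ is rough, $g\le(C_1T_Q)^{1/4}$ on a cell where $f$ attains its minimum over $Q$.

Join each of these two cells to $Q^*$ through its dyadic ancestors of side at most $2^m$. By Poincar\'e's inequality, the mean of $g$ changes in the $i$-th step by at most $C2^{i(1-d/2)}\|\nabla g\|_{L^2(Q^*)}$. Since $d\ge2$, we obtain $T_Q^{1/4}\le Cm\|\nabla g\|_{L^2(Q^*)}$. The blocks $Q^*$ have bounded overlap, so
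\begin{equation}\label{eq:first}
 \sum_{Q\in\mathcal R_m}T_Q^{1/2}\le Cm^2S/h_0 .
\end{equation}

Next let $Q\in\mathcal R_m$ have $T_Q\le2^{m/4}$, and put $\alpha:=(2\cdot3^dC_2)^{-1/2}$. By \eqref{eq:harnack}, $\int_{Q^*}f^2\ge h_0^2|Q|/C_2$. The set $\{f\le\alpha h_0\}$ contributes at most half of this lower bound. Hence
\[
 |Q^*\cap\{\alpha h_0<f\le2^{m/4}h_0\}|\ge c\,2^{m(d-1/2)}.
\]
By \eqref{eq:layer}, the number of such blocks is at most
\begin{equation}\label{eq:second}
 C\,2^{-m(d-3/4)}D\le C\,2^{-m}D .
\end{equation}

Let $m_0\ge1$. For $m\le m_0$ we use \eqref{eq:first}. For $m>m_0$ and $T_Q>2^{m/4}$ we use \eqref{eq:first} together with $1+\log T_Q\le C2^{-m/16}T_Q^{1/2}$. For the remaining blocks we use \eqref{eq:second} and $1+\log T_Q\le Cm$. Thus \eqref{eq:length} becomes
\[
 w\le CS+Cm_0^3\,S/h_0+Cm_02^{-m_0}D,
\]
with $C$ independent of $m_0$. Fix $m_0$ so that the last term is at most $K(1)D/2$. By \eqref{eq:h0}, the terms with $S/h_0$ here and in \eqref{eq:gain} add up to at most $K(1)D/2+CS$. The excess volume therefore cancels, and
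\begin{equation}\label{eq:final}
 \sum_j\bigl(K(s_j)-s_jX_j\bigr)-w\ge\nu\kappa R^d-C\Gamma S .
\end{equation}

\step{Step 5: Summation over all words}
Each word of the code determines a non-random, finitely supported sequence $(s_j)$. Consider the random variable
\[
 Z:=\sum_{\text{words}}\exp\Bigl(\sum_j\bigl(K(s_j)-s_jX_j\bigr)-w\Bigr).
\]
Independence and Kraft's inequality give $\E Z\le\sum2^{-w}\le1$. If $E_1^L\le E$ and there are fewer than $n_0$ light blocks, then $Z\ge\exp(\nu\kappa R^d-C\Gamma S)$ by \eqref{eq:final}. Markov's inequality and the probability bound of Step~1 prove \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}, lower bound]
Let $r_E:=\sqrt{\mu_d}\,R$, so that $|\cB_{r_E}|=\kappa R^d$. For $r\in[r_E,2r_E]$ let $F$ be the normalized Dirichlet ground state of $\cE_M$ on $\cB_r$, extended by zero. We use Lemma~\ref{lem:box} with $L$ of order $R$, which costs only $C\log R$ in $\log N$.

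\step{General background}
Apply Lemma~\ref{lem:trial} with $\ell=1$. By scaling, $|\nabla G|+|\nabla^2G|\le CR^{-d/2-1}$ everywhere. At distance more than one from $\partial\cB_r$ we have $|\nabla^2G|\le CR^{-d/2-2}$. Hence
\[
 \cE(f)\le\mu_dr^{-2}+CR^{-3},\qquad\|f\|_a^2\ge1-C/R .
\]
Put $h_j:=r+C_4-|M^{-1/2}j|$ and $J:=\{j\mid h_j\ge1\}$. For a large constant $C_4$ we have $f_j^\sharp=0$ off $J$ and $f_j^\sharp\le CR^{-d/2-1}h_j$ on $J$. Comparison with volumes shows that $\#J\le|\cB_r|+CS$, and that $n(h):=\#\{j\in J\mid h_j\le h\}$ satisfies
\[
 cS\min(h,R)-CS\le n(h)\le CS\min(h,R)\qquad(h>0).
\]
For $0<\varepsilon\le1$ consider the event $\cA:=\{X_j\le\varepsilon^2h_j^{-2}\text{ for all }j\in J\}$, and put
\begin{align*}
 \gamma&:=\E\bigl[\min(\varepsilon X^{-1/2},R);X>0\bigr]\in[\varepsilon\Gamma,R],\\
 \Sigma&:=\sum_{j\in J}\Prob(0<X\le\varepsilon^2h_j^{-2})=\E\bigl[n(\varepsilon X^{-1/2});X>0\bigr].
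\end{align*}
Then $c\gamma S-CS\le\Sigma\le C\gamma S$, with constants independent of $\varepsilon$ and $r$. Since $\log(p+y)\ge\log p+y$ for $0\le y\le1-p$,
\[
 \log\Prob(\cA)\ge-\nu\,\#J+\Sigma .
\]
Given $\cA$, the mean of $\sum_{j\in J}X_jh_j^2$ is at most $\varepsilon^2\Sigma/p$. So, with conditional probability at least $1/2$, the Rayleigh quotient of $\Psi f$ for $H_\omega-E_0$ is at most
\[
 \mu_dr^{-2}+C(1+\varepsilon^2\gamma)R^{-3}.
\]
This is at most $E$ for $r:=r_E+C_5(1+\varepsilon^2\gamma)$ with a large constant $C_5$. For small $\varepsilon$ and $E$, this $r$ lies in $[r_E,2r_E]$. Lemma~\ref{lem:box} now gives
\[
 \log N(E_0+E)\ge-\nu\kappa R^d-C(1+\varepsilon^2\gamma)S+c\gamma S .
\]
Fixing $\varepsilon$ small and using $\gamma\ge\varepsilon\Gamma$ proves the general lower bound.

\step{Vanishing background}
Now $a=1$, $M$ is the identity and $E_0=0$. In view of the bound just proved, it remains to show $\log N(E)\ge-\nu\kappa R^d+cS$.

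Take $r:=r_E+1/2$. For $z\in\cD$ let $J_z:=\{j\in\bZ^d\mid|j-z|<r-1\}$. If $X_j=0$ for all $j\in J_z$, then
\[
 \int WF(\cdot-z)^2\le\Pi(z):=\sum_{j\notin J_z}\int_\cD F(j-z+y)^2\,dy .
\]
Let $\beta$ be the modulus of the normal derivative of $F$ on $\partial B_r$. Rellich's identity gives $\beta^2|\partial B_r|=2\mu_dr^{-3}$. For $x=(r-s)\vartheta$ with $|\vartheta|=1$ and bounded $s$, and for $y\in\cD$, we have $F(x+y)=\beta\bigl((s-\vartheta\cdot y)_++O(1/r)\bigr)$. Integrating over $s\le1$, we find
\begin{align*}
 \int_\cD\Pi(z)\,dz&=\int_{|x|\ge r-1}\int_\cD F(x+y)^2\,dy\,dx\\
 &\le\frac{2\mu_d}{r^3}\Bigl(\frac13\sup_{|\vartheta|=1}\int_\cD(1-\vartheta\cdot y)_+^3\,dy+\frac Cr\Bigr).
\end{align*}
Under Lebesgue measure on $\cD$, the variable $\vartheta\cdot y$ is symmetric, has variance $1/12$, and has fourth moment at most $1/48$. By H\"older's inequality the supremum is at most $(1+\frac12+\frac1{48})^{3/4}<1.4$. So the mean of $\Pi$ is at most $0.95\,\mu_dr^{-3}$ for large $r$. Consequently $\Pi(z)\le\mu_dr^{-3}$ on a set of measure at least $1/20$.

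The function $z\mapsto\#J_z$ has mean $|B_{r-1}|$. By Parseval's identity and the bound $|\hat\one_{B_{r-1}}(\xi)|\le Cr^{(d-1)/2}|\xi|^{-(d+1)/2}$, its variance is at most $CS$. Hence there is a $z$ with $\Pi(z)\le\mu_dr^{-3}$ and
\[
 \#J_z\le|B_{r_E-1/2}|+C\sqrt S\le\kappa R^d-cS .
\]
With probability $p^{\#J_z}$, the Rayleigh quotient of $F(\cdot-z)$ is then at most
\[
 \mu_d(r^{-2}+r^{-3})\le\mu_d(r-1/2)^{-2}=E .
\]
Lemma~\ref{lem:box} completes the proof.
\end{proof}

\end{document}
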